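\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}

\title[Populations and superflags]{Populations of the $\gl_{M|N}$ Bethe ansatz equation\\[1mm]
and superflags: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of a theorem of Huang, Mukhin, Vicedo, and Young on the
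$\gl_{M|N}$ Gaudin model with polynomial modules, at least one of which is typical. The theorem
identifies a population of solutions of the Bethe ansatz equation with the variety of full superflags
in a superspace $W$ of rational functions, and with the set of complete factorizations of a rational
pseudodifferential operator $R$.

We use the Bethe ansatz equation only for the initial solution. The rest of the proof is a dimension
count for differential operators, an estimate for the order of a Wronskian, and the Jacobi identity.
\end{abstract}

\maketitle

\section{Introduction}
We consider the Bethe ansatz equation (BAE) of the Gaudin model for the Lie superalgebra $\gl_{M|N}$;
see \cite{MVY}. Its solutions are written as sequences of polynomials
$\bs y=(y_1,\dots,y_{M+N-1})$, one polynomial for each simple root, and the simple roots are fixed by
a parity sequence $\bs s$. The reproduction procedure exchanges one of the polynomials for another.
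Iterating it, one obtains a family called a population.

For $\gl_M$, Mukhin and Varchenko showed that a population is the flag variety of an $M$-dimensional
space of polynomials \cite{MV}. Huang, Mukhin, Vicedo, and Young found the extension to $\gl_{M|N}$.
To a solution in the standard parity they attach a ratio $R=D_{\bar0}D_{\bar1}^{-1}$ of differential
operators of orders $M$ and $N$, and the superspace $W=\ker D_{\bar0}\oplus\ker D_{\bar1}$. If all the
weights are polynomial and one of them is typical, then $W$ consists of rational functions, and the
population, the full superflags in $W$, and the complete factorizations of $R$ are in canonical
bijection \cite[Theorem 7.9]{HMVY}. The same method was later applied to the XXX model \cite{HLM} and
to orthosymplectic Lie superalgebras \cite{LM}.

The proof in \cite{HMVY} first checks, case by case, that reproduction preserves the BAE and the
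operator $R$. It then obtains the standard parity from the theorem of \cite{MV} and moves to the other
parities one odd reflection at a time. Along the way it uses the theory of minimal fractions
\cite{CDSK1}, a family of polynomials $\pi_{a,b}$ defined by a dominance order, and the notion of a
$\gl_{M|N}$ space.

\medskip

We prove the same theorem (see Theorem \ref{main}) without these ingredients and for all parities at
once. In particular, we do not use the theorem of \cite{MV}, which is the case $N=0$. The argument has
three parts.

First, we write a superflag in $W=V\oplus U$ as a chain of subspaces $V=F_0,F_1,\dots,F_{M+N}=U$, in
which each step either removes an even vector or adds an odd one. If $D_F$ is the monic operator with
kernel $F$, then the corresponding factorization is the telescoping product
\[
R=\big(D_{F_0}D_{F_1}^{-1}\big)\big(D_{F_1}D_{F_2}^{-1}\big)\cdots
\big(D_{F_{M+N-1}}D_{F_{M+N}}^{-1}\big).
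\]
A dimension count shows that there are no other complete factorizations (see Proposition \ref{fact}).

Second, we solve the equations $D_{\bar0}v=0$ and $D_{\bar1}u=0$ by repeated integration. The BAE for
the even roots says that no residues appear, and the BAE for the odd root says that the poles of $V$ and
$U$ at the zeros of $y_M$ cancel each other. It follows that the functions
\[
y_i(\cF)=y_M\,\Wr(F_i)\,Q_{0,0}/Q_{a,b},\qquad \dim F_i=(a|b),
\]
are polynomials (see Proposition \ref{poly}). Here $Q_{a,b}$ counts the boxes which remain in the Young
diagrams of the weights when $M-a$ rows and $b$ columns are deleted.

Third, after multiplication by $Q_{a,b}$ the bosonic and the fermionic reproduction both become the
Jacobi identity for Wronskians. Hence a reproduction is the same thing as a change of one subspace
$F_i$, and such changes connect all superflags. The invariance of $R$ and of the BAE under reproduction
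comes out as a consequence (see Corollary \ref{cor}).

\medskip

Several of the ideas have earlier sources. The Wronskian formulas and the use of exponents come from
\cite{MV,HMVY}, and Proposition \ref{poly} is the counterpart of \cite[Lemma 7.6]{HMVY}. Lattice paths on
Young diagrams, and the reading of the fermionic relation as a Wronskian identity in $M+N$ functions, are
familiar from the $Q$-systems of supersymmetric spin chains \cite{Ts,MaVo,CLV}. The dimension count is
related to the singular degree of Carpentier, De Sole, and Kac \cite{CDSK2}. No result of these papers is
needed in the proof.

\medskip

Section \ref{sec:weights} fixes the notation for weights. Section \ref{sec:operators} matches
superflags with factorizations. Section \ref{sec:bae} contains the definitions of the BAE and of
populations, and Section \ref{sec:main} contains the proof of the theorem. In Section
\ref{sec:remarks} we check that our formula for $y_i(\cF)$ agrees with that of \cite{HMVY}, and give an
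example which explains our convention on non-generic sequences.

\section{Preliminaries on weights}\label{sec:weights}
This section describes the highest weights of a polynomial module in all parities. We fix
$M,N\geq0$, put $r=M+N$, and write $t_+=\max(t,0)$.

\subsection{Parity sequences}
A \emph{parity sequence} is an element $\bs s\in\{\pm1\}^r$ with $M$ entries equal to $1$. The
\emph{standard} one is $\bs s_0=(1,\dots,1,-1,\dots,-1)$. Exchanging $s_i$ and $s_{i+1}$ gives the
sequence $\bs s^{[i]}$. The numbers
\[
a_i=\#\{j>i\mid s_j=1\},\qquad b_i=\#\{j\leq i\mid s_j=-1\},\qquad i=0,\dots,r,
\]
form a lattice path $(a_i,b_i)$ from $(M,0)$ to $(0,N)$.

\subsection{Polynomial weights}
A \emph{polynomial weight} $\la$ is given by a partition $\mu$ with $\mu_{M+1}\leq N$; see \cite{CW}.
Its coordinates are $\la_i=\mu_i$ for $i\leq M$ and $\la_{M+j}=(\mu_j'-M)_+$ for $j\geq1$, where $\mu'$ is
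the conjugate partition. Thus $\la_i=0$ for $i>r$, and $\la_i\geq\la_{i+1}$ for $i\neq M$. If $M>0$, then
\begin{equation}\label{hook}
\la_{M+j}=0\qquad\text{for } j>\la_M.
\end{equation}
The weight is \emph{typical} if $MN=0$ or $\la_M\geq N$.

The highest weight $\la^{\bs s}=(\la^{\bs s}_1,\dots,\la^{\bs s}_r)$ of the same module in parity $\bs s$
is determined by $\la^{\bs s_0}=\la$ and the rule of odd reflections. Namely, if $s_i\neq s_{i+1}$, then
passing to $\bs s^{[i]}$ replaces the coordinates $(p,p')$ in places $i,i+1$ with $(p'+1,p-1)$ if
$p+p'\neq0$, and changes nothing otherwise.

For $0\leq a\leq M$ and $0\leq b\leq N$, let $q_{a,b}=q_{a,b}(\la)$ be the number of boxes of $\mu$ outside
its first $M-a$ rows and first $b$ columns. Counting the boxes in the first $M$ rows by rows and the
others by columns, we get
\begin{equation}\label{q}
q_{a,b}-q_{0,0}=\sum_{k=1}^a(\la_{M+1-k}-b)_+-\sum_{k=1}^b\la_{M+k}.
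\end{equation}

\begin{lem}\label{weights}
We have $\la_i^{\bs s}=q_{a_{i-1},b_{i-1}}-q_{a_i,b_i}$. If $s_i\neq s_{i+1}$ and
$(a,b)=(a_{i-1},b_{i-1})$, then $q_{a,b}+q_{a-1,b+1}-q_{a-1,b}-q_{a,b+1}$ equals $1$ when
$\la_i^{\bs s}+\la_{i+1}^{\bs s}\neq0$, and equals $0$ otherwise.
\end{lem}
\begin{proof}
The first formula holds for $\bs s_0$, so it suffices to check that its right-hand side obeys the rule
of odd reflections. Two steps from $(a,b)$ to $(a-1,b+1)$ delete the hook of the box in row $M-a+1$ and
column $b+1$. If this box is not in $\mu$, nothing is deleted. Otherwise let $\alpha$ and $\ell$ be its
arm and leg lengths. The two steps delete $(\alpha+1,\ell)$ boxes if the row goes first and
$(\ell+1,\alpha)$ boxes if the column goes first, as required. The alternating sum counts just this one
box.
\end{proof}

\section{Rational pseudodifferential operators and superflags}\label{sec:operators}
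Here we find all complete factorizations of a ratio of two differential operators with disjoint
rational kernels.

\subsection{Wronskians}
Let $\cD=\C(x)[\partial]$ be the ring of differential operators. It lies in the division ring
$\C(x)((\partial^{-1}))$ of pseudodifferential operators. All kernels are taken in $\C(x)$, so
$\dim\ker D\leq\ord D$ for non-zero $D\in\cD$. We write $\ln'f=f'/f$.

Let $E\subset\C(x)$ be a subspace of dimension $p$. The Wronskian $\Wr(E)$ of a basis of $E$ is non-zero
and is defined up to a constant; we put $\Wr(0)=1$. We write $\Wr(E,f)$ for the Wronskian of the basis
with $f$ appended. The formula $D_Ef=\Wr(E,f)/\Wr(E)$ defines a monic operator
\begin{equation}\label{DE}
D_E=\partial^p-(\ln'\Wr(E))\,\partial^{p-1}+\cdots
\end{equation}
with kernel $E$. By division with remainder, an operator annihilates $E$ if and only if it belongs to
$\cD D_E$. In particular, if $E$ has codimension one in $E'$, then
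\begin{equation}\label{step}
D_{E'}=\Big(\partial-\ln'\frac{\Wr(E')}{\Wr(E)}\Big)D_E.
\end{equation}
Row operations give $\Wr(E,f,g)=\Wr(E)\Wr(D_Ef,D_Eg)$. Since $\Wr(hf,hg)=h^2\Wr(f,g)$, this is the
classical \emph{Jacobi identity}
\begin{equation}\label{jacobi}
\Wr\big(\Wr(E,f),\Wr(E,g)\big)=\Wr(E)\Wr(E,f,g).
\end{equation}

\subsection{Complete factorizations}
Let $V,U\subset\C(x)$ be subspaces of dimensions $M$, $N$ with $V\cap U=0$. Set $R=D_VD_U^{-1}$, and regard
$W=V\oplus U$ as a superspace with even part $V$.

A \emph{full superflag} in $W$ is a maximal chain of graded subspaces. It amounts to a triple
$\cF=(\bs s,V_\bullet,U_\bullet)$ consisting of a parity sequence and full flags $(V_a)$ in $V$ and
$(U_b)$ in $U$, indexed by dimension. We denote the variety of those with parity $\bs s$ by
$\cF^{\bs s}(W)$. A superflag determines, and is determined by, the subspaces
\[
F_i=V_{a_i}\oplus U_{b_i},\qquad i=0,\dots,r.
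\]
We have $F_0=V$ and $F_r=U$. If $s_i=1$, then $F_i$ is a hyperplane in $F_{i-1}$, and if $s_i=-1$, then
$F_{i-1}$ is a hyperplane in $F_i$.

A \emph{complete factorization} of $R$ with parity $\bs s$ is a sequence of monic first order operators
$d_i\in\cD$ such that $R=d_1^{s_1}\cdots d_r^{s_r}$. Let $\cF^{\bs s}(R)$ be the set of these. By
\eqref{step}, the operators
\begin{equation}\label{rho}
d_i=\partial-s_i\ln'\frac{\Wr(F_{i-1})}{\Wr(F_i)}
\end{equation}
satisfy $d_i^{s_i}=D_{F_{i-1}}D_{F_i}^{-1}$. The product telescopes to $R$, so \eqref{rho} defines a map
$\rho^{\bs s}:\cF^{\bs s}(W)\to\cF^{\bs s}(R)$.

\begin{prop}\label{fact}
The map $\rho^{\bs s}$ is a bijection. The fraction $R=D_VD_U^{-1}$ is minimal: if $R=AB^{-1}$ with
$A,B\in\cD$, then $\ord B\geq N$.
\end{prop}
\begin{proof}
Since $\Wr(W)\neq0$, a linear system for the coefficients gives $X\in\cD$ which is the identity on $V$ and
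zero on $U$. Then $1-X\in\cD D_V$ and $X\in\cD D_U$, so
\begin{equation}\label{bezout}
\cD D_V+\cD D_U=\cD.
\end{equation}
If $R=AB^{-1}$, then multiplication on the right by $D_U^{-1}B$ gives
$D_U^{-1}B\in\cD A+\cD B\subset\cD$. Hence $\ord B\geq N$.

Take a complete factorization of $R$ and define pseudodifferential operators $L_i$ by $L_0=D_V$ and
$L_{i-1}=d_i^{s_i}L_i$. Then $L_i$ is monic of order $a_i+b_i$, and $L_r=D_U$. If the factorization is
$\rho^{\bs s}(\cF)$, then $L_i=D_{F_i}$, so $\rho^{\bs s}$ is injective.

We claim that $L_i\in\cD$ for any factorization. Consider the left $\C(x)$-vector spaces
$J_i=\cD L_0+\dots+\cD L_i$. If $s_i=-1$, then $L_i=d_iL_{i-1}$ and $J_i=J_{i-1}$. If $s_i=1$, then
$\cD=\C(x)+\cD d_i$ gives $J_i=J_{i-1}+\C(x)L_i$. Therefore $\dim J_r/\cD D_V\leq M$. But $J_r\supset\cD$ by
\eqref{bezout}, and $\dim\cD/\cD D_V=M$. So $J_r=\cD$, which proves the claim.

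Let $K_i=\ker L_i$. If $s_i=1$, then $K_i\subset K_{i-1}$, and if $s_i=-1$, then $K_{i-1}\subset K_i$. In
both cases the codimension is at most $\dim\ker d_i\leq1$. The number $\dim(K_i\cap V)$ goes from $M$ to
$0$, and it can decrease only at the $M$ steps with $s_i=1$, by at most one each time. Hence it equals
$a_i$, and the spaces $K_i\cap V$ form a full flag in $V$. In the same way, $\dim(K_i\cap U)=b_i$ and the
spaces $K_i\cap U$ form a full flag in $U$. For the resulting superflag $\cF$ we have $F_i\subset K_i$ and
$\dim F_i=\ord L_i$. Thus $L_i=D_{F_i}$, and the factorization is $\rho^{\bs s}(\cF)$.
\end{proof}

\section{Bethe ansatz and reproduction procedure}\label{sec:bae}
We state the definitions of \cite[Sections 4 and 6]{HMVY} and then remove the weights from the formulas
by a change of variables.

\subsection{Bethe ansatz equation}
Fix polynomial weights $\bs\la=(\la^{(1)},\dots,\la^{(n)})$ and distinct points $z_1,\dots,z_n\in\C$. We
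call $\bs\la$ \emph{typical} if some $\la^{(k)}$ is typical. Set
\[
T_i^{\bs s}=\prod_{k=1}^n(x-z_k)^{(\la^{(k)})^{\bs s}_i},\qquad
Q_{a,b}=\prod_{k=1}^n(x-z_k)^{q_{a,b}(\la^{(k)})},\qquad Q_i^{\bs s}=Q_{a_i,b_i}.
\]
For $s_i\neq s_{i+1}$, let $\pi_i^{\bs s}$ be the product of $x-z$ over the distinct roots $z$ of
$T_i^{\bs s}T_{i+1}^{\bs s}$. Lemma \ref{weights} says that
\begin{equation}\label{TQ}
T_i^{\bs s}=Q_{i-1}^{\bs s}/Q_i^{\bs s},\qquad\text{and}\qquad
Q^{\bs s}_{i-1}Q^{\bs s}_{i+1}=\pi_i^{\bs s}\,Q_i^{\bs s}\,Q_i^{\bs s^{[i]}}\quad\text{if } s_i\neq s_{i+1}.
\end{equation}
Consecutive rows or columns of a diagram weakly decrease in length, so $T_i^{\bs s}/T_{i+1}^{\bs s}$ is a
polynomial if $s_i=s_{i+1}$.

Let $\bs y=(y_1,\dots,y_{r-1})\in\mathbb P(\C[x])^{r-1}$ be a sequence of non-zero polynomials, each taken
up to a constant, and put $y_0=y_r=1$. The sequence is \emph{generic} in parity $\bs s$ if each $y_i$,
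$0<i<r$, is coprime to $y_{i-1}y_{i+1}T_i^{\bs s}(T_{i+1}^{\bs s})^{-s_is_{i+1}}$, and has simple roots when
$s_i=s_{i+1}$. It is a \emph{solution of the BAE} if it is generic and every root $t$ of every $y_i$
satisfies
\begin{align}
\frac{y_i''(t)}{y_i'(t)}-\ln'\Big(\frac{T_i^{\bs s}y_{i-1}y_{i+1}}{T_{i+1}^{\bs s}}\Big)(t)&=0
&&\text{if } s_i=s_{i+1},\label{even}\\
\ln'\Big(\frac{T_i^{\bs s}T_{i+1}^{\bs s}y_{i-1}}{y_{i+1}}\Big)(t)&=0&&\text{if } s_i\neq s_{i+1}.\label{odd}
\end{align}
In \eqref{odd} the order of vanishing at $t$ must be at least $\ord_ty_i$. Expanded in partial fractions,
these are the equations of \cite[Section 4.2]{HMVY}, with the same convention on multiple roots.

Our new variables are
\[
Y_i=Q_i^{\bs s}\,y_i,\qquad i=0,\dots,r.
\]
The residue of $p/y^2$ at a simple root $t$ of $y$ is the value of $(p'y'-py'')/(y')^3$ at $t$. So for
generic $\bs y$, equations \eqref{even} and \eqref{odd} respectively mean
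\begin{equation}\label{BAE}
\operatorname{Res}_{x=t}\frac{Y_{i-1}Y_{i+1}}{Y_i^2}=0,\qquad\qquad
\ord_t\Big(\frac{Y_{i-1}}{Y_{i+1}}\Big)'\geq\ord_ty_i.
\end{equation}
The operator attached to $(\bs y,\bs s)$ is
\begin{equation}\label{R}
R^{\bs s}(\bs y)=d_1^{s_1}\cdots d_r^{s_r},\qquad
d_i=\partial-s_i\ln'\frac{T_i^{\bs s}y_{i-1}}{y_i}=\partial-s_i\ln'\frac{Y_{i-1}}{Y_i}.
\end{equation}
Its factors determine the ratios $y_{i-1}/y_i$ up to constants, and hence determine $\bs y$.

\subsection{Reproduction procedure}
A \emph{reproduction} of $(\bs y,\bs s)$ in direction $i$ is a pair
$\big((y_1,\dots,\wt y_i,\dots,y_{r-1}),\bs s^{[i]}\big)$, where $\wt y_i$ is a non-zero polynomial such
that, up to a non-zero constant,
\begin{align}
\Wr(y_i,\wt y_i)&=T_i^{\bs s}(T_{i+1}^{\bs s})^{-1}y_{i-1}y_{i+1}&&\text{if } s_i=s_{i+1},\label{bos}\\
y_i\,\wt y_i&=\ln'\Big(\frac{T_i^{\bs s}T_{i+1}^{\bs s}y_{i-1}}{y_{i+1}}\Big)\pi_i^{\bs s}\,y_{i-1}y_{i+1}
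&&\text{if } s_i\neq s_{i+1}.\label{fer}
\end{align}
Put $\wt Y_i=Q_i^{\bs s^{[i]}}\wt y_i$. By \eqref{TQ}, the bosonic relation \eqref{bos} and the fermionic
relation \eqref{fer} become
\begin{equation}\label{QQ}
\Wr(Y_i,\wt Y_i)=Y_{i-1}Y_{i+1},\qquad\qquad Y_i\wt Y_i=\Wr(Y_{i+1},Y_{i-1}).
\end{equation}

The \emph{population} $P$ originated at $(\bs y,\bs s)$ is the closure of the set of pairs obtained from it
by finitely many reproductions. We write $P^{\wt{\bs s}}\subset\mathbb P(\C[x])^{r-1}$ for its part of parity
$\wt{\bs s}$. As in \cite{MV,LM}, the intermediate sequences are not required to be generic. Section
\ref{sec:example} shows that the theorem would be false with that requirement.

\section{Populations and superflags}\label{sec:main}
Throughout this section $\bs\la$ is typical, $\bs y$ is a solution of the BAE in the standard parity, and
$P$ is the population originated at $(\bs y,\bs s_0)$. The symbols $T_i$, $Y_i$, $d_i$ refer to this solution.

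\subsection{The superspace $W$}
Put $f_i=Y_{i-1}/Y_i$. By \eqref{R}, the operator $R=R^{\bs s_0}(\bs y)$ equals $D_{\bar0}D_{\bar1}^{-1}$, where
\[
D_{\bar0}=d_1\cdots d_M,\qquad D_{\bar1}=d_r\cdots d_{M+1},\qquad
d_i=\begin{cases}f_i\,\partial\,f_i^{-1}&\text{if } i\leq M,\\ f_i^{-1}\partial\,f_i&\text{if } i>M.\end{cases}
\]
Let $V=\ker D_{\bar0}$, $U=\ker D_{\bar1}$, and $W=V+U\subset\C(x)$.

\begin{lem}\label{rational}
We have $\dim V=M$ and $\dim U=N$.
\end{lem}
\begin{proof}
Let $h_i=f_i/f_{i+1}=(T_i/T_{i+1})\,y_{i-1}y_{i+1}/y_i^2$. Define $G_0=\C$ and
\[
G_i=\{g\in\C(x)\mid g'\in h_iG_{i-1}\},\qquad 0<i<M.
\]
Since $d_{i+1}(f_{i+1}g)=f_{i+1}g'$, we have $\ker(d_1\cdots d_{i+1})=f_{i+1}G_i$. We show by induction that
$\dim G_i=i+1$ and that every $g\in G_i$ satisfies
\begin{equation}\label{ind}
y_i\,g\in\C[x],\qquad y_i^2\,g'\in y_{i+1}\C[x].
\end{equation}
This is clear for $i=0$. Let $g\in G_{i-1}$. Then $y_i^2h_ig\in y_{i+1}\C[x]$, so the poles of $h_ig$ are at
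most double and lie at roots $t$ of $y_i$. As $y_{i-1}(t)\neq0$, property \eqref{ind} for $G_{i-1}$ shows that
$g$ is regular at $t$ and $g'(t)=0$. By \eqref{BAE}, $h_i$ has no residue at $t$, and therefore neither
does $h_ig$. So the antiderivatives of $h_ig$ are rational, with at most simple poles at the roots of
$y_i$. This completes the induction and gives $\dim V=M$.

For $U$, start from $G_r=\C$ and put $G_i=\{g\in\C(x)\mid g'\in h_iG_{i+1}\}$ for $M<i<r$. Then
$\ker(d_r\cdots d_i)=f_i^{-1}G_i$, and the same induction applies with $i-1$ and $i+1$ exchanged.
\end{proof}

Thus $D_{\bar0}=D_V$ and $D_{\bar1}=D_U$. Comparing with \eqref{DE}, we find
\begin{equation}\label{ends}
\Wr(V)=Y_0/Y_M,\qquad\Wr(U)=Y_r/Y_M.
\end{equation}

\subsection{Exponents}
Fix $z\in\C$. The orders at $z$ of the non-zero elements of a $p$-dimensional space $E\subset\C(x)$ take
exactly $p$ values $e_1<\dots<e_p$, the \emph{exponents} of $E$. Put $\ka_k(E)=e_k-k+1$; this sequence
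weakly increases. For a basis with orders $e_1,\dots,e_p$, the leading coefficient of the Wronskian is a
non-zero multiple of the Vandermonde determinant of the $e_k$. Hence
\begin{equation}\label{ordWr}
\ord_z\Wr(E)=\ka_1(E)+\dots+\ka_p(E).
\end{equation}
If $E$ has codimension $c$ in $E'$, then its exponents are those of $E'$ with $c$ of them omitted, so
\begin{equation}\label{interlace}
\ka_k(E)\geq\ka_k(E'),\qquad\ka_{k+c}(E')\geq\ka_k(E)-c.
\end{equation}

Let $\la$ be the weight at $z$, that is, $\la=\la^{(k)}$ if $z=z_k$ and $\la=0$ otherwise. Let $m=\ord_zy_M$.
Since $\bs y$ is generic,
\begin{equation}\label{mpos}
m>0\quad\text{implies}\quad MN>0\ \text{ and }\ \la_i=0\ \text{ for all } i\geq M.
\end{equation}

\begin{lem}\label{local}
We have $V\cap U=0$. At each $z\in\C$, and for all $k$ for which the left-hand sides are defined,
\begin{gather}
\ka_k(V)=\la_{M+1-k}-m\delta_{k,1},\qquad\ka_k(U)=-\la_{M+k}-m\delta_{k,1},\label{expVU}\\
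\ka_k(W)\geq-\la_{M+k}-m\delta_{k,1}.\label{expW}
\end{gather}
\end{lem}
\begin{proof}
Let $\eta_i=\ord_zy_i$, so that $\ord_zf_i=\la_i+\eta_{i-1}-\eta_i$. The operator $d_i$ lowers the order of a
function by exactly one, unless that order is $s_i\ord_zf_i$. Hence the exponents of $V$ and of $U$ are,
respectively, among the numbers
\[
\ord_zf_i+M-i\quad(i\leq M),\qquad\qquad-\ord_zf_i+i-M-1\quad(i>M).
\]
By Lemma \ref{rational}, all these numbers occur. If all $\eta_i$ vanish, this is \eqref{expVU}. In general,
no two consecutive $\eta_i$ are positive. If $\eta_i>0$ and $i\neq M$, then $\eta_i=1$ and $\la_i=\la_{i+1}$, so
the effect of $\eta_i$ is to exchange the $i$th and $(i+1)$st numbers. The effect of $\eta_M=m$ is to lower the
$M$th and $(M+1)$st numbers, which are the smallest exponents of $V$ and $U$, by $m$. This proves
\eqref{expVU}, and with it the lemma for $MN=0$. Assume now that $MN>0$.

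At a point with a typical weight we have $\la_M\geq N$ and $m=0$. There the exponents of $V$ are at least $N$
and those of $U$ are less than $N$. So $V\cap U=0$.

It remains to prove \eqref{expW}. Suppose $m=0$, and let $p=\min(\la_M,N)$. All exponents of $V$ are at least
$p$. By \eqref{expVU} and \eqref{hook}, exactly $p$ exponents of $U$ are less than $p$. These are then all the
exponents of $W$ less than $p$. Thus $\ka_k(W)=\ka_k(U)$ for $k\leq p$, and $\ka_k(W)\geq0$ for $k>p$.

Suppose $m>0$. The functions $v=f_M\in V$ and $u=1/f_{M+1}\in U$ have order $-m$. By \eqref{expVU} and
\eqref{mpos}, all other exponents of $V$ and $U$ are positive. By \eqref{BAE}, the ratio $v/u=Y_{M-1}/Y_{M+1}$
equals $c+O((x-z)^{m+1})$ for a constant $c$, so $v-cu$ vanishes at $z$. Therefore $W$ is spanned by $u$ and
by functions vanishing at $z$. Thus $\ka_1(W)=-m$, and $\ka_k(W)\geq0$ for $k\geq2$.
\end{proof}

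\begin{prop}\label{poly}
If $A\subset V$ and $B\subset U$ are subspaces of dimensions $a$ and $b$, then
$Y_M\Wr(A\oplus B)/Q_{a,b}$ is a polynomial.
\end{prop}
\begin{proof}
Let $E=A\oplus B$ and fix $z\in\C$. We claim that
\begin{align*}
\ka_k(E)&\geq-\la_{M+k}-m\delta_{k,1},&&k=1,\dots,b,\\
\ka_{b+k}(E)&\geq(\la_{M+1-k}-b)_+-m\delta_{b+k,1},&&k=1,\dots,a.
\end{align*}
By \eqref{interlace}, $E$ inherits the bound \eqref{expW}. This gives the first line. It also gives the second
line when $\la_{M+1-k}\leq b$, because then $\la_M\leq b$ and $\la_{M+b+k}=0$ by \eqref{hook}. When
$\la_{M+1-k}>b$, we have $m\delta_{k,1}=0$ by \eqref{mpos}, and \eqref{interlace} and \eqref{expVU} give
\[
\ka_{b+k}(E)\geq\ka_k(A)-b\geq\ka_k(V)-b=\la_{M+1-k}-b.
\]
Adding the inequalities and using \eqref{ordWr} and \eqref{q}, we obtain
$\ord_z\Wr(E)\geq q_{a,b}-q_{0,0}-m$. Since $Y_M=Q_{0,0}\,y_M$, the right-hand side is
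$\ord_z(Q_{a,b}/Y_M)$.
\end{proof}

\subsection{The generating map}
For $\cF\in\cF^{\bs s}(W)$, set
\begin{equation}\label{beta}
Y_i(\cF)=Y_M\Wr(F_i),\qquad y_i(\cF)=Y_i(\cF)/Q_i^{\bs s},\qquad i=0,\dots,r.
\end{equation}
The $y_i(\cF)$ are non-zero polynomials by Proposition \ref{poly}, and $y_0(\cF)=y_r(\cF)=1$ by \eqref{ends}.
So we have the \emph{generating map}
\[
\beta^{\bs s}:\cF^{\bs s}(W)\to\mathbb P(\C[x])^{r-1},\qquad\cF\mapsto(y_1(\cF),\dots,y_{r-1}(\cF)).
\]
We can now prove \cite[Theorem 7.9]{HMVY}.

\begin{thm}\label{main}
Let $\bs\la$ be typical, and let $P$ be the population originated at a solution of the BAE in the standard
parity. Then $W=V\oplus U$ is a superspace of rational functions of dimension $(M|N)$, and the fraction
$R=D_{\bar0}D_{\bar1}^{-1}$ is minimal. For every parity sequence $\bs s$ we have bijections
\[
\beta^{\bs s}:\cF^{\bs s}(W)\to P^{\bs s},\qquad\rho^{\bs s}:\cF^{\bs s}(W)\to\cF^{\bs s}(R),
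\]
and $\rho^{\bs s}(\cF)$ agrees factor by factor with $R^{\bs s}(\beta^{\bs s}(\cF))$.
\end{thm}
\begin{proof}
The statements about $W$, minimality, and $\rho^{\bs s}$ follow from Lemmas \ref{rational} and \ref{local} and
Proposition \ref{fact}. The factors \eqref{R} for $\beta^{\bs s}(\cF)$ are the factors \eqref{rho}, by
\eqref{beta}. It follows that $\beta^{\bs s}$ is injective. It also follows that the initial solution $\bs y$ is
in the image of $\beta^{\bs s_0}$, since $R^{\bs s_0}(\bs y)$ is a complete factorization of $R$ and its factors
determine $\bs y$. We must show that the image of $\beta^{\bs s}$ is $P^{\bs s}$.

Call $\wt\cF$ an \emph{$i$-neighbour} of $\cF$ if $\wt F_j=F_j$ for $j\neq i$ and $\wt F_i\neq F_i$. We claim that
the reproductions of $(\beta^{\bs s}(\cF),\bs s)$ in direction $i$ are exactly the images of the $i$-neighbours
of $\cF$. Let $E=F_{i-1}\cap F_{i+1}$. It has codimension two in $F_{i-1}+F_{i+1}$. The equalities below hold up to
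non-zero constants.

If $s_i=s_{i+1}$, then $\{F_{i-1},F_{i+1}\}=\{E,\,E+\C f+\C g\}$ and $F_i=E+\C f$, for some $f,g$ which are both in
$V$ or both in $U$. The $i$-neighbours are given by $\wt F_i=E+\C(g+cf)$, $c\in\C$. By \eqref{jacobi},
\[
\Wr\big(Y_i(\cF),Y_i(\wt\cF)\big)=Y_{i-1}(\cF)\,Y_{i+1}(\cF).
\]
This is the first equation in \eqref{QQ}. Its solutions differ by multiples of $Y_i(\cF)$, so we get all of them
as $c$ varies.

If $s_i\neq s_{i+1}$, then $F_{i-1}=E+\C f$ and $F_{i+1}=E+\C g$, where one of $f,g$ is in $V$ and the other is in
$U$. The only $i$-neighbour is $\wt\cF=(\bs s^{[i]},V_\bullet,U_\bullet)$, and
$\{F_i,\wt F_i\}=\{E,\,E+\C f+\C g\}$. By \eqref{jacobi},
\[
Y_i(\cF)\,Y_i(\wt\cF)=\Wr\big(Y_{i+1}(\cF),Y_{i-1}(\cF)\big).
\]
This is the second equation in \eqref{QQ}, which has only one solution. The claim is proved.

Any two superflags are joined by a chain of neighbours. Indeed, moves of the second kind lead from any parity
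to $\bs s_0$ and back. In parity $\bs s_0$, moves of the first kind change any one subspace of $V_\bullet$ or
$U_\bullet$. Such changes connect all full flags, because the general linear group is generated by triangular
matrices and adjacent transpositions.

Hence the pairs obtained from $(\bs y,\bs s_0)$ by reproductions are exactly the pairs
$(\beta^{\bs s}(\cF),\bs s)$. Finally, $y_i(\cF)$ is bilinear in the Pl\"ucker vectors of $V_{a_i}$ and $U_{b_i}$, so
$\beta^{\bs s}$ is a morphism from a projective variety to a product of finite-dimensional projective spaces. Its
image is closed, and therefore equals $P^{\bs s}$.
\end{proof}

\begin{cor}\label{cor}
Every $(\wt{\bs y},\bs s)\in P$ has a reproduction in every direction and satisfies
$R^{\bs s}(\wt{\bs y})=R$. If $\wt{\bs y}$ is generic, then it is a solution of the BAE.
\end{cor}
\begin{proof}
The first sentence holds by the theorem and its proof, as every superflag has an $i$-neighbour for each $i$. The
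first equation in \eqref{QQ} says that $Y_{i-1}Y_{i+1}/Y_i^2$ is the derivative of a rational function, so it has no
residues. For a generic sequence, \eqref{fer} implies \eqref{odd} with the required multiplicity.
\end{proof}

\begin{rem}
Typicality was used only to show that $V\cap U=0$. The theorem therefore holds for any polynomial weights as
soon as $V\cap U=0$.
\end{rem}

\section{Remarks and an example}\label{sec:remarks}
This section is not used above. It compares our conventions with those of \cite{HMVY}.

\subsection{Normalization of the generating map}
In \cite[Section 7]{HMVY} the Wronskian of $V_a\oplus U_b$ is multiplied by
\begin{equation}\label{theirs}
p^V\,\pi_{a,b}\,\frac{T^W_{M+1}\cdots T^W_{M+b}}{T^W_M\cdots T^W_{M-a+1}}.
\end{equation}
Here $p^V$ is the least common denominator of $V$, and the $T_i^W$ are read off from the exponents of $V$ and $U$
after the contribution of $p^V$ is removed. By \eqref{expVU} and \eqref{mpos}, $p^V=y_M$ and $T_i^W=T_i$. To define
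$\pi_{a,b}$, take the numbers $m_k=\la_{M+1-k}+k-1$, $k\leq a$, and $n_k=-\la_{M+k}+k-1$, $k\leq b$, at a point $z$.
Arrange them together in increasing order, and let $(c_j)$ be the smallest strictly increasing integer sequence
which dominates the result termwise. Then
\[
\ord_z\pi_{a,b}=ab-\sum c_j+\sum m_k+\sum n_k.
\]

We check that \eqref{theirs} equals our factor $Y_M/Q_{a,b}$. The sequence
\[
n_1,\dots,n_b,\ \max(m_1,b),\ \dots,\ \max(m_a,b+a-1)
\]
strictly increases and dominates the arrangement. If $a=0$ or $b\leq\la_M$, it is the arrangement itself. Otherwise,
the arrangement begins with $n_1,\dots,n_{\la_M}$, and its remaining terms are at least $\la_M$. This forces
$c_j\geq n_j$ for $j\leq\la_M$ and $c_j\geq j-1$ for $j>\la_M$. Also $c_{b+k}\geq m_k$, since $a-k+1$ terms are at least
$m_k$. So the displayed sequence is $(c_j)$ in all cases, and
$\ord_z\pi_{a,b}=\sum_{k=1}^a\min(b,\la_{M+1-k})$. By \eqref{q}, the order of \eqref{theirs} at $z$ is
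$m+q_{0,0}-q_{a,b}$, as required. Thus $\beta^{\bs s}$ is the generating map of \cite{HMVY}.

\subsection{A $\gl_{3|1}$ example}\label{sec:example}
Put the partition $(1,1)$ at $0$ and the typical partition $(1,1,1)$ at $1$ and $-1$. Then $T_1=T_2=x(x^2-1)$,
$T_3=x^2-1$, and $T_4=1$. For the solution $\bs y=(1,1,1)$ we find
\[
V=(x^2-1)\operatorname{span}(1,x^2,x^3),\qquad U=\C.
\]
Every $w\in W$ has $w'(0)=0$, so the Wronskian of any two or more elements of $W$ vanishes at $0$. In the parity
$\bs s=(1,-1,1,1)$, formula \eqref{beta} gives $y_2(\cF)=\Wr(V_2\oplus U)$ and $y_3(\cF)=\Wr(V_1\oplus U)$. These have
the common root $0$ for every $\cF$, so no sequence in $P^{\bs s}$ is generic.

The parity $(-1,1,1,1)$ can be entered only from $\bs s$. If reproduction were restricted to generic sequences, that
part of the population would be empty, whereas the corresponding variety of superflags is not. The theorem
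therefore requires reproduction to be allowed whenever \eqref{bos} or \eqref{fer} has a non-zero polynomial solution.

\end{document}
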